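\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[An explicit example of concavity breaking]{An explicit example of $\alpha$-concavity breaking for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chau-Weinkove that $\alpha$-concavity of the pressure can be lost instantly under the porous medium equation when $\alpha\in[0,1]$ and $\alpha\neq 1/2$. The initial pressure is given on the whole unit ball by one closed formula, so no gluing and no division into cases is needed. The rate at which concavity is lost is a positive multiple of $(1-2\alpha)^2$. The same formula works in every dimension $n\ge 2$ and for negative $\alpha$.
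\end{abstract}

\maketitle

\section{Introduction}

Fix $m>1$. The porous medium equation (PME)
\begin{equation}\label{PME}
u_t=\Delta(u^m) \quad \textrm{on } \mathbb{R}^n\times(0,\infty)
\end{equation}
describes the density $u\ge0$ of a gas spreading through a porous material. Wherever $u$ is positive, the \emph{pressure} $v=\frac{m}{m-1}u^{m-1}$ obeys
\begin{equation}\label{PME2}
v_t=(m-1)v\Delta v+|\nabla v|^2 .
\end{equation}

We are concerned with the concavity properties that $v$ inherits from its initial value. For $\alpha\in\mathbb{R}$ and $1+\alpha s>0$, put
$$\Phi(s)=(1+\alpha s)^{1/\alpha},$$
read as $e^s$ when $\alpha=0$. A positive function $f$ on a convex set is called \emph{$\alpha$-concave} if $\Phi^{-1}(f)$ is concave. This is concavity of $f^\alpha$ when $\alpha>0$, and of $\log f$ when $\alpha=0$.

B\'enilan-V\'azquez \cite{BV} proved that a concave pressure stays concave when $n=1$, and V\'azquez \cite[p. 520]{V} asked what happens in higher dimensions. For nondegenerate data which are smooth up to the boundary of their support, Daskalopoulos-Hamilton-Lee \cite{DHL} proved that $1/2$-concavity persists. Ishige-Salani \cite{IS} found a counterexample for some $\alpha\in(0,1/2)$. Chau-Weinkove \cite[Theorem 1.1]{CW1} then gave counterexamples in the plane for every $\alpha\in[0,1]\setminus\{\frac12\}$, answering V\'azquez's question, and Shen-Talla \cite{ST} extended them to $n\ge3$.

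We reprove these last two results in the following explicit form.

\begin{theorem}\label{main}
Let $n\ge2$ and $\alpha\in(-\infty,1]\setminus\{\frac12\}$, and let $B\subset\mathbb{R}^n$ be the open unit ball about the origin. Define
\begin{equation}\label{data}
v_0(x)=(1-|x|^6)\,\Phi\big(h(\ve x)\big), \quad \textrm{where}\quad
h(x)=x_1-\frac{m+1}{m-1}\cdot\frac{x_2^2}{4+2x_1}.
\end{equation}
If $\ve>0$ is small enough, then $v_0\in C^\infty(\ov B)$ is positive in $B$ and zero on $\partial B$, and the following hold.
\begin{enumerate}
\item[(i)] $v_0$ is $\alpha$-concave on $B$.
\item[(ii)] $\nabla v_0\neq0$ everywhere on $\partial B$.
\item[(iii)] Let $v$ be the solution of \eqref{PME2} whose initial value is $v_0$, extended by zero. There is $\delta>0$ such that, for each $t\in(0,\delta)$, the function $v(\cdot,t)$ fails to be $\alpha$-concave in every neighborhood of the origin.
\end{enumerate}
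\end{theorem}

The main theorem of \cite{CW1} is the case $n=2$, $\alpha\ge 0$. The second theorem of that paper, on loss of convexity of the free boundary, is not treated here.

As in \cite{CW1}, we arrange that a second derivative of $\Phi^{-1}(v)$ vanishes at the origin at $t=0$ and has positive time derivative. The proofs in \cite{CW1, ST} do this with two families of quartic polynomials, used for different ranges of $\alpha$. The polynomials are then joined, by a cutoff function, to one of three radial profiles to produce data on a ball.

The closest work to ours is the recent paper of Chau-Weinkove on the $p$-Laplacian evolution equation \cite[Section 4]{CW2}. There the quartics are replaced by an affine function minus a quadratic-over-linear one. Our $h$ has this form, with the denominator chosen in the same way, and credit for this local model belongs to \cite{CW2}. Testing the concavity of the time derivative at $t=0$ also appears in Ishige-Salani-Takatsu \cite[Section 6.3]{IST}, and we follow that paper in using one transformation for all $\alpha$. The argument of \cite{CW2} still separates three ranges of $\alpha$, and it relies on the gluing construction of \cite{CW1}.

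Two observations remove these steps. First, the gluing can be replaced by multiplication by $1-|x|^6$. This factor produces the right boundary behavior, preserves the $\alpha$-concavity of any function close to $1$ in $C^1(\ov B)$, and changes no derivative of order at most four at the origin. Second, the coefficient in \eqref{data} makes one function $h$ work for all $\alpha$ at once.

Section \ref{prelim} records the standard regularity theory that we quote and an identity for $\Phi$. Theorem \ref{main} is proved in Section \ref{interior}.

\section{Preliminaries}\label{prelim}

\subsection{Solutions of the porous medium equation}\label{solutions}
We use only the following classical facts. Let $u_0\ge0$ be H\"older continuous with compact support. Then \eqref{PME} has a unique strong $L^1$ solution $u$ with initial value $u_0$, and $u$ is continuous on $\mathbb{R}^n\times[0,\infty)$; see \cite[Chapter 9]{V} and \cite{CF}. If $u_0$ is smooth and positive near the origin, then $u$ is positive and smooth on $U\times[0,\tau)$, including at $t=0$, for some neighborhood $U$ of the origin and some $\tau>0$. This is local regularity for a uniformly parabolic equation; see \cite[Proposition 7.21]{V} and the remark following it.

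By the solution of \eqref{PME2} with initial value $v_0$ we mean the pressure of the solution with $u_0=(\frac{m-1}{m}v_0)^{1/(m-1)}$. The facts above apply whenever $v_0\ge 0$ is Lipschitz, compactly supported, and smooth and positive near the origin.

\subsection{The function $\Phi$}
For every $\alpha$ we have $\Phi(0)=1$ and $\Phi'=\Phi^{1-\alpha}$. Hence
\begin{equation}\label{jet}
\Phi'(0)=1,\qquad \Phi''(0)=1-\alpha,\qquad \Phi'''(0)=(1-\alpha)(1-2\alpha).
\end{equation}
Let subscripts denote derivatives, and let $e$ be a unit vector. If $f=\Phi(w)$ with $w$ smooth, then $f_e=f^{1-\alpha}w_e$. Differentiating again gives
\begin{equation}\label{Q}
Q_e(f):=ff_{ee}-(1-\alpha)f_e^2=f^{2-\alpha}w_{ee}.
\end{equation}
So a smooth positive $f$ is $\alpha$-concave exactly when $Q_e(f)\le0$ for all $e$.

\section{Interior concavity breaking}\label{interior}

Let $v=\Phi(w)$ be a smooth positive solution of \eqref{PME2}. Summing \eqref{Q} over the coordinate directions gives $v\Delta v=v^{2-\alpha}\Delta w+(1-\alpha)|\nabla v|^2$. Substituting this in \eqref{PME2} and dividing by $v^{1-\alpha}$, we obtain
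\begin{equation}\label{P}
w_t=P(w):=(m-1)\Phi(w)\Delta w+c\,\Phi'(w)|\nabla w|^2,
\end{equation}
where $c=1+(m-1)(1-\alpha)$.

Since $h$ is linear along the $x_1$-axis, the quantity we need can be computed in one variable.

\begin{lemma}\label{local}
The function $h$ is concave on $\{x_1>-2\}$, and $h_{11}(0)=0$. For $\alpha\le1$ with $\alpha\ne\frac12$,
$$P(h)_{11}(0)=\tfrac12(1-2\alpha)^2\Big(1+(m-1)\big(\tfrac32-\alpha\big)\Big)>0.$$
\end{lemma}

\begin{proof}
Concavity holds because $x_2^2/(4+2x_1)$ is the maximum over $\lambda\in\mathbb{R}$ of the affine functions $2\lambda x_2-\lambda^2(4+2x_1)$. At the point $(s,0,\dots,0)$,
$$h=s,\qquad |\nabla h|=1,\qquad (m-1)\Delta h=-\frac{m+1}{2+s}.$$
Thus $h_{11}(0)=0$, and along the axis
$$P(h)=c\,\Phi'(s)-(m+1)\frac{\Phi(s)}{2+s}.$$
By \eqref{jet}, the second derivative of $\Phi(s)/(2+s)$ at $s=0$ is $\frac{1-\alpha}{2}-\frac12+\frac14=\frac{1-2\alpha}{4}$. Therefore
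\begin{equation}\label{bracket}
P(h)_{11}(0)=(1-2\alpha)\Big[c(1-\alpha)-\frac{m+1}{4}\Big].
\end{equation}
The bracket equals
$$\big(\tfrac12-\alpha\big)+(m-1)\big((1-\alpha)^2-\tfrac14\big)=\big(\tfrac12-\alpha\big)\Big(1+(m-1)\big(\tfrac32-\alpha\big)\Big),$$
which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $v_0=\eta V$, with $\eta=1-|x|^6$ and $V(x)=\Phi(h(\ve x))$. For small $\ve\in(0,1)$ the function $V$ is smooth on $\ov B$, and it is $\alpha$-concave by Lemma \ref{local}. As $\ve\to0$ we have $V\to1$ in $C^1(\ov B)$, so for all small $\ve$,
\begin{equation}\label{small}
V>2|\alpha|\,|\nabla V|\quad\textrm{on }\ov B.
\end{equation}
Then $v_0$ is smooth on $\ov B$, positive in $B$ and zero on $\partial B$. On $\partial B$ we have $\nabla v_0=-6Vx\ne0$, which is (ii).

For (i), let $e$ be a unit vector. The product rule gives
$$Q_e(v_0)=\eta^2Q_e(V)-(1-\alpha)V^2\eta_e^2+\eta V\big(V\eta_{ee}+2\alpha V_e\eta_e\big).$$
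The first two terms on the right are nonpositive. In $B$,
$$\eta_{ee}=-6|x|^4-24|x|^2(x\cdot e)^2\le-6|x|^4,\qquad |\eta_e|\le6|x|^5\le 6|x|^4.$$
Hence by \eqref{small},
\begin{equation}\label{strict}
Q_e(v_0)\le-6|x|^4\,\eta V\big(V-2|\alpha|\,|\nabla V|\big)\le0 .
\end{equation}

For (iii), Section \ref{solutions} shows that $w=\Phi^{-1}(v)$ is smooth near the origin up to and including $t=0$, and there it solves \eqref{P}. Since $v_0=V+O(|x|^6)$, the functions $w(x,0)$ and $h(\ve x)$ have the same derivatives of orders $0,\dots,4$ at the origin. These derivatives determine both $w_{11}$ and $w_{11t}=P(w)_{11}$ at $(x,t)=(0,0)$. Also, $P$ applied to $x\mapsto h(\ve x)$ is $\ve^2P(h)(\ve x)$. So by Lemma \ref{local},
$$w_{11}(0,0)=0,\qquad w_{11t}(0,0)=\ve^4P(h)_{11}(0)>0.$$
It follows that $w_{11}(0,t)>0$ for $t$ in some interval $(0,\delta)$. For these $t$, the function $w(\cdot,t)$ is not concave in any neighborhood of the origin.
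\end{proof}

We close with three remarks. First, the coefficient in \eqref{data} is chosen so that the bracket in \eqref{bracket} changes sign at $\alpha=1/2$, together with the factor $1-2\alpha$. This is why no cases arise. Second, by \eqref{strict} the function $v_0$ is strictly $\alpha$-concave away from the origin, as are the examples of \cite{CW1}. It is also real-analytic on $\ov B$, and it is a rational function in V\'azquez's case $\alpha=1$. Third, the range of $\alpha$ cannot be enlarged. The value $1/2$ is excluded by \cite{DHL}. For $\alpha>1$ there are no admissible data, since $v_0^\alpha$ would be a positive concave function vanishing on $\partial B$ together with its gradient.

\end{document}
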